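\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newlist{conditions}{enumerate}{1}
\newlist{iconditions}{enumerate}{1}
\setlist[conditions]{label=\normalfont(\alph*)}
\setlist[iconditions]{label=\normalfont(\roman*)}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathbb{C}}
\newcommand{\SB}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\qf}{\mathfrak{q}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\af}{\mathfrak{a}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
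\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title{Hartogs-type theorems for arbitrary curve singularities\\ and arbitrary real algebraic sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a connected nonsingular real algebraic set of dimension $m\ge2$, and let $\TC$ be a collection of curve singularities with one real branch and embedding dimension at most $m$. Consider the algebraic curves in $X$ that are homeomorphic to the circle and have exactly one singular point, of a type in $\TC$. We prove that these curves detect regularity of functions on $X$ if and only if the multiplicities in $\TC$ are unbounded. We also remove all assumptions on $X$: a function on any real algebraic set of positive dimension is regular as soon as its restrictions to algebraic curves are regular. Finally, for irreducible $X$ and $1\le d<\dim X$, algebraic $d$-spheres meeting the singular locus at most once detect regularity if and only if the nonsingular locus is connected and dense.
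\end{abstract}

\section{Introduction and main results}\label{sec:1}

In this paper we determine which curve singularities can detect regularity of real-valued functions. Bilski, Bochnak and Kucharz \cite{BBK1} proved that, on a connected nonsingular real algebraic set, it suffices to use nonsingular curves together with curves having one singular point of the form $x^p=y^q$. We find the exact condition that the singularities must satisfy in such a theorem, show that nonsingular curves can be left out, and then drop the assumptions on the ambient set. The proofs are completed in Section~\ref{sec:3}.

Our terminology follows \cite{BCR}. Topological terms refer to the Euclidean topology unless the Zariski topology is named. For an irreducible algebraic set $X$ we write $\Reg X$ and $\Sing X$ for its nonsingular and singular loci. A function on a subset $A$ of $\R^n$ is \emph{regular} if it is a quotient of two polynomials whose denominator has no zero in $A$. This property is local in the Zariski topology of $A$. A collection of algebraic sets contained in $A$ \emph{detects regularity on $A$} if every function $f\colon A\to\R$ whose restrictions to these sets are regular is itself regular. No continuity of $f$ is assumed.

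An \emph{algebraic curve} is an algebraic set of dimension $1$, possibly reducible. An \emph{algebraic $d$-sphere} is an algebraic set homeomorphic to the unit sphere $\SB^d$; for $d=1$ we call it an \emph{algebraic circle}.

A \emph{curve singularity} is a reduced complete Noetherian local $\R$-algebra $T$ of dimension $1$, with residue field $\R$, that is not regular. Its multiplicity is denoted by $e(T)$. Its normalization is isomorphic to $\R[[t]]^\alpha\times\CB[[t]]^\beta$, and $\alpha$ is the number of \emph{real branches} of $T$. An algebraic curve $C$ has \emph{type} $T$ at $a$ if the completed local ring of $C$ at $a$ is isomorphic to $T$. We call a collection $\TC$ of curve singularities \emph{$m$-admissible} if each member has exactly one real branch and embedding dimension at most $m$. These conditions hold for every singularity of an algebraic circle in a nonsingular set of dimension $m$. A \emph{$\TC$-circle} is an algebraic circle with exactly one singular point, at which its type belongs to $\TC$.

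\subsection{Main results (simplified versions)}

We first state our two principal results in their simplest form.

\begin{theorem}\label{th:1}
Let $X$ be a connected nonsingular algebraic set in $\R^n$ of dimension $m\ge2$, and let $\TC$ be an $m$-admissible collection. Then the following conditions are equivalent:
\begin{conditions}
\item The $\TC$-circles in $X$ detect regularity on $X$.
\item The multiplicities $e(T)$, for $T\in\TC$, are unbounded.
\end{conditions}
\end{theorem}

Theorem~1.1 of \cite{BBK1} uses all nonsingular algebraic circles and all $\TC$-circles, where $\TC$ consists of the singularities $x^p=y^q$ with $p,q$ prime and $pk<q$, for a fixed $k$. (Formal and analytic equivalence agree by \cite{Ar}.) By Theorem~\ref{th:1}, the nonsingular circles are superfluous, and a set of pairs $(p,q)$ suffices precisely when $p$ is unbounded on it. The sequel \cite{BBK2}, announced in \cite[Remark~1.9]{BBK1}, uses algebraic circles that are analytic submanifolds and have at most one singular point. That theorem follows by taking the singularities $y(x^{2j}+y^{2j})=0$, $j\ge1$. Theorem~\ref{th:1} applies equally to singularities that are neither planar nor complete intersections.

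Related tests for analyticity of arc-analytic functions with subanalytic graph, using special parametrized curves, are due to Kucharz and Kurdyka \cite{KK} and to Koll\'ar \cite{Ko}. Koll\'ar also observed that curves of bounded degree, and monomial curves of bounded multiplicity, are insufficient. Our proof of (a)$\Rightarrow$(b) extends this observation to all curves of bounded multiplicity.

\begin{theorem}\label{th:2}
Let $X$ be any algebraic set in $\R^n$ of positive dimension. For a function $f\colon X\to\R$, the following conditions are equivalent:
\begin{conditions}
\item $f$ is regular on $X$.
\item The restriction of $f$ to every algebraic curve in $X$ is regular.
\end{conditions}
If $X$ is irreducible and $\dim X\ge2$, it suffices in {\rm(b)} to use irreducible curves consisting of one nonsingular oval and one isolated point.
\end{theorem}

For singular $X$, the closest earlier result known to us is that of Koll\'ar, Kucharz and Kurdyka \cite[Theorem~1.7]{KKK}: a function that is continuous and rational on each irreducible curve is continuous and hereditarily rational. Their criterion for regularity \cite[Section~6]{KKK}, like those of \cite{BBK1,BBK2}, requires $X$ to be nonsingular.

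\subsection{Main results (full generality)}

\begin{notation}
Let $X$ be an irreducible algebraic set of dimension $m\ge2$, let $U$ be a nonempty open subset of $\Reg X$, and let $1\le d<m$.
\begin{iconditions}
\item $\mathcal F_\TC(U)$ is the collection of $\TC$-circles contained in $U$.
\item $\mathcal N_d(U)$ is the collection of nonsingular algebraic $d$-spheres contained in $U$.
\item For a set $A$ with $U\subset A\subset X$, the collection $\mathcal A_d(U,A)$ consists of the irreducible algebraic sets $S=\Sigma\cup\{a\}$, where $a\in A$ and $\Sigma\subset U\setminus\{a\}$ is homeomorphic to $\SB^d$ and consists of nonsingular points of $S$.
\item $\mathcal B_d(X)$ is the collection of algebraic $d$-spheres in $X$ that meet $\Sing X$ in exactly one point and are nonsingular elsewhere.
\end{iconditions}
\end{notation}

The next two theorems sharpen Theorem~\ref{th:1} and the irreducible case of Theorem~\ref{th:2}.

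\begin{theorem}\label{th:4}
Let $X$ be an irreducible algebraic set of dimension $m\ge2$, let $U$ be a nonempty connected open subset of $\Reg X$, and let $\TC$ be an $m$-admissible collection. Then the following conditions are equivalent:
\begin{conditions}
\item $\mathcal F_\TC(U)$ detects regularity on $U$.
\item The algebraic curves contained in $U$ all of whose singular points (if any) have types in $\TC$ detect regularity on $U$.
\item The multiplicities $e(T)$, for $T\in\TC$, are unbounded.
\end{conditions}
Moreover, given $a\in U$ and positive integers $e,k$, there is a nonregular $\C^k$ function on $U$ that is regular on $U\setminus\{a\}$ and on every algebraic curve in $U$ of multiplicity at most $e$ at $a$.
\end{theorem}

\begin{theorem}\label{th:5}
Let $X$ be an irreducible algebraic set, $1\le d<\dim X$, and let $A$ be any subset of $X$ that contains a nonempty open subset $U$ of $\Reg X$. Then $\mathcal A_d(U,A)$ detects regularity on $A$.
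\end{theorem}

Thus all the spheres may be confined to one arbitrarily small open set. We can also say when the isolated point can be dispensed with.

\begin{theorem}\label{th:6}
Let $X$ be an irreducible algebraic set of dimension $m$, let $1\le d<m$, and let $\TC$ be an $m$-admissible collection with unbounded multiplicities. Put $\mathcal E_1=\mathcal F_\TC(\Reg X)$, and $\mathcal E_d=\mathcal N_d(\Reg X)$ for $d\ge2$. Then the following conditions are equivalent:
\begin{conditions}
\item $\mathcal E_d\cup\mathcal B_d(X)$ detects regularity on $X$.
\item The algebraic $d$-spheres in $X$ that meet $\Sing X$ in at most one point detect regularity on $X$.
\item $\Reg X$ is connected and dense in $X$.
\end{conditions}
\end{theorem}

For $X$ nonsingular and $d=2$, the implication (c)$\Rightarrow$(a) is \cite[Theorem~1.2]{BBK1}. Our proof does not use the analytic Hartogs-type theorem of \cite{BKK}, on which the proof in \cite{BBK1} rests.

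\begin{remark}
The test sets in Theorem~\ref{th:2} cannot be simplified in the following two respects.

(1) Circles do not suffice, even if $X$ is connected and irreducible. An algebraic circle on the cone $x^2+y^2=z^2$ lies in one closed nappe, since it stays connected when the vertex is removed. So the nonregular function $\max(z,0)$ is regular on every such circle.

(2) Irreducible curves do not suffice if $X$ is reducible. On the surface $y(y-x^2)=0$ in $\R^3$, let $f=0$ where $y=0$ and $f=x$ where $y=x^2$. Then $f$ is regular on both components. It is not regular at the origin, because a polynomial vanishing on the first component is divisible by $x^2$ on the second.

We do not characterize the sets $X$ on which regularity is detected by spheres that may pass through several points of $\Sing X$.
\end{remark}

Section~\ref{sec:2} contains the local algebra and the construction of the test sets. In Section~\ref{sec:3} we combine them. The general plan, which is to find a rational representation and then rule out its poles by well-chosen curves, is that of \cite{KKK,BBK1}.

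\section{Curve singularities and test sets}\label{sec:2}

For an algebraic set $V$, we write $\PC(V)$ for its ring of polynomial functions, $V^\CB$ for its complexification, and $I(S)\subset\PC(V)$ for the ideal of a subset $S$. The real zero set of a map or an ideal is denoted by $\ZC(\cdot)$. We write $\mf_a$ for the maximal ideal of a point $a$, also in the local ring $\OC_{V,a}$ and in its completion $\widehat\OC_{V,a}$. Length is denoted by $\ell$.

The main theorems rest on three propositions. The first says that every singularity of large multiplicity, suitably embedded, detects a given pole.

\begin{proposition}\label{pr:1}
Let $P=\R[[x_1,\dots,x_m]]$, $m\ge2$, with maximal ideal $\mf$. Let $g\in P$ and $h\in\mf$ be such that $(g,h)$ is the unit ideal or has height $2$. Then there is an integer $e_0$ with the following property. For every curve singularity $T$ of embedding dimension at most $m$ and multiplicity $e\ge e_0$, there is a surjective homomorphism of $\R$-algebras $\theta\colon P\to T$ with
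\[
g\notin hP+\ker\theta+\mf^e.
\]
\end{proposition}

In the other two, $X$ is a compact irreducible algebraic set in $\R^n$ of dimension $m\ge2$.

\begin{proposition}\label{pr:2}
Let $U$ be a connected open subset of $\Reg X$ and $a\in U$. Let $T$ be a curve singularity with exactly one real branch, and $\theta\colon\widehat\OC_{X,a}\to T$ a surjective homomorphism of $\R$-algebras.
\begin{iconditions}
\item For every $N\ge2$ and every nonempty open set $W\subset U$, there is a $\{T\}$-circle $C\subset U$, with singular point $a$, that meets $W$ and satisfies $I(C)\subset\ker\theta+\mf_a^N$.
\item If $f\colon U\to\R$ is regular on every $\{T\}$-circle in $U$, then $f$ is regular on some nonempty open subset of $U$.
\end{iconditions}
\end{proposition}

\begin{proposition}\label{pr:3}
Let $a$ be any point of $X$, let $1\le d<m$ and $N\ge1$, and let $W$ be a nonempty open subset of $\Reg X$.
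\begin{iconditions}
\item There is a set $S=\Sigma\cup\{a\}$ in $\mathcal A_d(W,W\cup\{a\})$, with isolated point $a$, such that $I(\Sigma)=I(S)\subset\mf_a^N$.
\item Suppose that $a$ lies in the closure of $\Reg X$, and let $X_0\ne X$ be an algebraic subset containing $\Sing X\cup\{a\}$. Then there is an algebraic $d$-sphere $S\subset X$, nonsingular off $a$, with $S\cap X_0=\{a\}$ and $I(S)\subset\mf_a^N$.
\item If $f\colon W\cup\{a\}\to\R$ is regular on every member of $\mathcal A_d(W,W\cup\{a\})$, then $f$ is regular on some nonempty open subset of $W$.
\end{iconditions}
\end{proposition}

\subsection{Power series along curve singularities}

The next lemma is a weak form of Green's hyperplane restriction theorem \cite{Gr}. We include a short proof.

\begin{lemma}\label{le:green}
Let $B$ be a local $\R$-algebra of finite length $e$, with residue field $\R$, whose maximal ideal is generated by $m\ge2$ elements. For every positive integer $D$ there is a nonunit $l\in B$ with $\ell(B/lB)\le D^m+me/D$.
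\end{lemma}

\begin{proof}
Write the complexified associated graded ring of $B$ as $G=\CB[x_1,\dots,x_m]/\af$. Give the space $P_j$ of forms of degree $j\ge1$ a $U(m)$-invariant Hermitian product. Let $\Pi$ be the orthogonal projection onto $\af_j^\perp$. For a linear form $l$ of norm $1$, let $\Pi_l$ be the orthogonal projection onto $(lP_{j-1})^\perp$. Then
\[
\dim(G/lG)_j=\dim(\operatorname{im}\Pi\cap\operatorname{im}\Pi_l)\le\tr(\Pi\,\Pi_l).
\]
The representation $P_j$ is irreducible. By Schur's lemma, the average of $\Pi_l$ over all such $l$ is the scalar $1-\dim P_{j-1}/\dim P_j=(m-1)/(j+m-1)$. Hence some $l$ satisfies
\[
\dim(G/lG)_j\le\frac{m-1}{j+m-1}\dim G_j.
\]
This is a Zariski open condition on $l$, and only finitely many $G_j$ are nonzero. So one real linear form satisfies it for all $j$. Lift this form to $l\in B$. Then $\ell(B/lB)\le\sum_j\dim(G/lG)_j$. The terms with $j<D$ contribute at most $D^m$, and the others at most $me/D$.
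\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:1}]
If $g$ is a unit, any surjection $\theta$ will do. Otherwise, after a linear change of coordinates, the ideal $(g,h,x_3,\dots,x_m)$ is $\mf$-primary, so it contains $x_1^c$ and $x_2^c$ for some $c\ge1$. Put $D=2mc^2$ and $e_0=2c^2D^m+1$.

Let $T$ be as in the statement, with maximal ideal $\tf$. Since $T$ is Cohen--Macaulay with infinite residue field, $\ell(T/uT)\ge e$ for all $u\in\tf$, with equality for some $u=l_1$. Lemma~\ref{le:green}, applied to $T/l_1T$, gives $l_2\in\tf$ with $\ell(T/(l_1,l_2))\le D^m+e/(2c^2)$. Define $\theta_0\colon P\to T$ by $x_1\mapsto l_1$, $x_2\mapsto l_2$, and $x_i\mapsto0$ for $i\ge3$. Then
\[
\ell\bigl(T/(\theta_0g,\theta_0h)\bigr)\le\ell\bigl(T/(l_1^c,l_2^c)\bigr)\le c^2\,\ell\bigl(T/(l_1,l_2)\bigr)\le c^2D^m+e/2<e.
\]

For a local homomorphism $\theta\colon P\to T$, consider the condition
\begin{equation}\label{eq:length}
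\ell\bigl(T/((\theta g,\theta h)+\tf^e)\bigr)<e.
\end{equation}
It depends only on the class of $(\theta x_1,\dots,\theta x_m)$ in the vector space $(\tf/\tf^e)^m$. There it is a Zariski open rank condition, and $\theta_0$ satisfies it. Surjectivity of $\theta$ is also a nonempty Zariski open condition. Choose $\theta$ satisfying both.

If $g\in hP+\ker\theta+\mf^e$, then the ring in \eqref{eq:length} is the quotient of $T/(\theta h)$ by the $e$th power of its maximal ideal. Since $\ell(T/(\theta h))\ge e$, this quotient has length at least $e$. This contradicts \eqref{eq:length}.
\end{proof}

\subsection{Families of complete intersections}

We use Bertini's theorem in the following form \cite[Theorem~3.3.1]{La}. If $Y$ is an irreducible complex variety and $\varphi\colon Y\to\mathbb P^s$ is a morphism whose image has dimension greater than $r$, then the preimage of a general linear subspace of codimension $r$ is irreducible.

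\begin{lemma}\label{le:bertini}
Let $Y\subset\CB^s$ be an irreducible variety of dimension $k$, and let $F^1\colon Y\to\CB^r$ be a polynomial map, $1\le r<k$. Let $E$ be a finite-dimensional space of polynomial functions on $Y$ with finitely many common zeros. Suppose that, for some $\chi\ne0$, the space $E$ contains $\chi\lambda$ for all affine-linear functions $\lambda$. Then, for all $F$ in a nonempty Zariski open subset of $F^1+E^r$, the subscheme $F=0$ of $Y$ is irreducible of dimension $k-r$ and generically reduced.
\end{lemma}

\begin{proof}
Let $Y_0$ be the union of $\Sing Y$ and the zero set of $\chi$. At a point which is not a common zero of $E$, the equation $F=0$ imposes $r$ independent conditions on $F$. So for general $F$ only finitely many points of $Y_0\cap\{F=0\}$ lie outside a set of dimension less than $k-r$. Every component of $\{F=0\}$ has dimension at least $k-r\ge1$, so none lies in $Y_0$.

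On $Y\setminus Y_0$, the equation $F_i=0$ is a general hyperplane section for the embedding given by $F_i^1/\chi$ and a basis of $E/\chi$. Applying Bertini's theorems on irreducibility and smoothness $r$ times, we obtain the assertion for a Zariski dense set of maps $F$. The property in question is constructible, so it holds on a nonempty Zariski open set.
\end{proof}

The next lemma adapts \cite[Proposition~2.5]{KKK} to a small family of test sets. We use \cite[Corollary~2.10]{KKK}: if a function on a nonempty open subset of $\R^k$ is Nash on each open interval parallel to a coordinate axis, then it is Nash on some nonempty open semialgebraic subset.

\begin{lemma}\label{le:rational}
Let $V$ be an irreducible algebraic set of dimension $k$, let $\Omega\subset\Reg V$ be open, and let $f\colon\Omega\to\R$ be a function. Let $F\colon V\to\R^r$, $z\colon V\to\R^s$ and $\chi\colon V\to\R$ be polynomial maps, $1\le r<k$. Suppose that at some point $p\in\Omega\cap\ZC(F)$ the map $F$ is a submersion, $z$ is an immersion, and $\chi(p)\ne0$. If $f$ is regular on $\Omega\cap\ZC(F-\chi\cdot(\Lambda\circ z))$ for all affine maps $\Lambda\colon\R^s\to\R^r$ close to $0$, then $f$ is regular on some nonempty open subset of $\Omega$.
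\end{lemma}

\begin{proof}
Complete $u_i=F_i/\chi$, $i\le r$, by some of the functions $z_j-z_j(p)$ to Nash coordinates $u=(u_1,\dots,u_k)$ on a neighborhood $\Omega_0\subset\Omega$ of $p$. Let $\mathcal L$ be a small open neighborhood of the $u_k$-axis in the space of affine lines in $\R^k$. A line $L\in\mathcal L$ has equations $u_i=\alpha_i+\beta_iu_k$, $i<k$, with small coefficients. By hypothesis, $f$ is therefore regular on $\Omega_0\cap u^{-1}(L)$.

Choose a basis of $\R^k$ consisting of vectors close to the last standard basis vector. The lines in these directions through points near $0$ belong to $\mathcal L$. By the result just quoted, $f$ is Nash on a nonempty connected open semialgebraic set $\Omega_1$ so close to $p$ that every point of $u(\Omega_1)$ lies on a line in $\mathcal L$.

The Zariski closure $G\subset V^\CB\times\CB$ of the graph of $f|_{\Omega_1}$ is irreducible of dimension $k$. Let $\delta$ be its degree over $V^\CB$. Choose a nonempty Zariski open set $V^\circ\subset V^\CB$ on which $u$ is defined and \'etale, and over which $G$ is an unramified $\delta$-sheeted covering $G^\circ$. We may assume that $\Omega_1\subset V^\circ$.

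The lines in $\mathcal L$ that meet $u(\Omega_1)$ are Zariski dense among all complex lines. By Bertini's theorem, one of them, $L$, has as its preimage in $G^\circ$ an irreducible complex curve $G_L$. On an arc of $\Omega_1\cap u^{-1}(L)$ we have $f=\varphi/\psi$, where $\varphi,\psi$ are polynomials and $\psi$ has no zero on the arc. So the last coordinate equals $\varphi/\psi$ as a rational function on $G_L$. The projection of $G_L$ to $V^\circ$ is then generically injective, which gives $\delta=1$. Thus $f$ agrees with a rational function on a nonempty open subset of $\Omega_1$.
\end{proof}

We will often use two elementary facts. First, if a polynomial map $F$ is a submersion at a point of $\ZC(F)\cap\Reg V$, then $\ZC(F)$ is nonsingular there and its ideal is locally generated by the components of $F$. Second, let $S$ be an algebraic $d$-sphere, $d\ge1$, that is nonsingular off a point $a$. Then $S\setminus\{a\}$ is a connected analytic manifold, so every nonempty open subset of $S$ is Zariski dense in $S$.

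The last lemma of this subsection is a version, with prescribed jets, of the classical approximation of complete intersections by means of the Weierstrass theorem.

\begin{lemma}\label{le:approx}
Let $V$ be a compact irreducible algebraic set of dimension $k$, let $\Omega\subset\Reg V$ be open and connected, $W\subset\Omega$ open and nonempty, and $p\in\Omega$. Let $F^0\colon V\to\R^r$, $1\le r<k$, be a polynomial map with $F^0(p)=0$. Assume that either
\begin{iconditions}
\item $F^0$ is a submersion at $p$, or
\item $k=2$, $r=1$, and $\widehat\OC_{V,p}/(F^0)$ is a curve singularity with exactly one real branch.
\end{iconditions}
Then there is an integer $\nu_0$, equal to $2$ in case {\rm(i)}, with the following property. For each ideal $J\subset\mf_p^{\nu_0}$ of $\PC(V)$ with $\ZC(J)=\{p\}$, there is a polynomial map $F^1\equiv F^0\pmod J$ such that, for every finite-dimensional subspace $E\subset J$ and all $F\in F^1+E^r$ close to $F^1$, the set $\ZC(F)$ is contained in $\Omega$, meets $W$, and is homeomorphic to $\SB^{k-r}$, and $F$ is a submersion along $\ZC(F)\setminus\{p\}$.
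\end{lemma}

\begin{proof}
We first construct a $\C^\infty$ model $\Phi\colon V\to\R^r$ that equals $F^0$ near $p$, equals $(1,0,\dots,0)$ outside a compact subset of $\Omega$, and has the properties required of $F$.

In case (i), take local coordinates $w$ centered at $p$ with $w_i=F_i^0$ for $i\le r$. Choose a small smooth convex body $\Delta\subset\{w_1\le0\}$ whose boundary agrees with $\{w_1=0\}$ near $p$. In case (ii), the set $\ZC(F^0)$ near $p$ consists of two half-branches, across which $F^0$ changes sign. Choose a small closed topological disc $\Delta$ that agrees with $\{F^0\le0\}$ near $p$ and has smooth boundary off $p$.

In both cases a partition of unity gives a function $\Phi_1$ that equals $F_1^0$ near $p$, is negative inside $\Delta$ and positive outside, and has no critical point on $\partial\Delta\setminus\{p\}$. For $i\ge2$ let $\Phi_i=w_i$ near $\Delta$. Then $\ZC(\Phi)$ is a $(k-r)$-sphere. The manifold $\Omega\setminus\{p\}$ is connected, so after composing $\Phi$ with a compactly supported diffeomorphism of it we may assume that $\ZC(\Phi)$ meets $W$.

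Let $P_j$ be generators of $J$. Since $\Phi-F^0$ vanishes near $p$, we can write $\Phi=F^0+\sum\varphi_jP_j$ with the smooth maps $\varphi_j=(\Phi-F^0)P_j/\sum P_i^2$. Replace the $\varphi_j$ by polynomial $\C^1$ approximations to obtain $F^1$. For $F$ as in the statement, $F-\Phi=\sum\varepsilon_jP_j$ with the $\varepsilon_j$ small in the $\C^1$ norm. In case (i), the conclusion follows from stability of transverse zero sets.

In case (ii), $p$ is an isolated critical point of $F^0$. Let $K\subset\Omega$ be a compact neighborhood of $\ZC(\Phi)$ containing no other critical point of $\Phi$, and let $\delta$ be the distance to $p$. By the \L{}ojasiewicz inequality, $|\nabla\Phi|\ge c\delta^\mu$ on $K$, where $c>0$ and the integer $\mu$ depends only on the germ of $F^0$. Put $\nu_0=\mu+2$. Then, on $K$,
\[
|F-\Phi|\le\varepsilon\delta^{\mu+2},\qquad|\nabla(F-\Phi)|\le\varepsilon\delta^{\mu+1},
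\]
with $\varepsilon$ as small as we wish. So for $\tau\in[0,1]$ the function $F_\tau=\Phi+\tau(F-\Phi)$ has all its zeros in the interior of $K$, and $|\nabla F_\tau|\ge\frac c2\delta^\mu$ on $K$. The time-dependent vector field $-(F-\Phi)\nabla F_\tau/|\nabla F_\tau|^2$ on $K\setminus\{p\}$ has norm at most $2\varepsilon\delta^2/c$, and $F_\tau$ is constant along its trajectories. These trajectories cannot reach $p$ in finite time. The flow, extended by $p\mapsto p$, is thus a homeomorphism $\ZC(\Phi)\to\ZC(F)$ close to the identity.
\end{proof}

\subsection{Circles with a prescribed singularity}

\begin{proof}[Proof of Proposition~\ref{pr:2}]
Put $\rho(x)=\|x-a\|^2$. We construct an open family of circles satisfying (i), and deduce (ii) from Lemma~\ref{le:rational}.

\smallskip\noindent\emph{Case 1: $m=2$.}
Here $\ker\theta$ is generated by a reduced power series $P$. By finite determinacy \cite{Sa}, there is $\nu\ge N$ such that $\widehat\OC_{X,a}/(F)\cong T$ whenever $F\equiv P\pmod{\mf_a^\nu}$. Choose a polynomial $F^0$ in this class. Apply Lemma~\ref{le:approx}(ii) with $\Omega=U$ and $J=\mf_a^{\nu'}$, where $\nu'=\max(\nu,\nu_0)$. Let $E$ be spanned by generators of $J$ and the products of $\rho^{\nu'}$ with affine-linear functions.

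By Lemmas~\ref{le:approx} and~\ref{le:bertini}, for all $F$ in a nonempty open subset of $F^1+E$ the following hold. The set $C=\ZC(F)$ is an algebraic circle in $U$ that meets $W$ and is nonsingular off $a$, and the complex curve $F=0$ in $X^\CB$ is irreducible. Then $C$ is Zariski dense in this complex curve, so $I(C)$ is the radical of $(F)$. The ring $\OC_{X,a}/(F)$ is reduced because its completion is. Hence $I(C)\OC_{X,a}=(F)$. So $C$ has type $T$ at $a$, and $I(C)\subset(P)+\mf_a^N$. This proves (i). Assertion (ii) follows from Lemma~\ref{le:rational}, applied at a point of $C\setminus\{a\}$ with $\chi=\rho^{\nu'}$ and $z$ the inclusion in $\R^n$.

\smallskip\noindent\emph{Case 2: $m\ge3$.}
Now $T$ need not be a complete intersection. We obtain $C$ as the projection of a complete intersection in $V=X\times\SB^1$.

Let $Q=\PC(\SB^1)=\R[u,v]/(u^2+v^2-1)$. This is a Dedekind domain, and $Q\otimes\CB=\CB[\zeta,\zeta^{-1}]$ with $\zeta=u+iv$. The normalization of $T$ is $\overline T\cong\R[[t]]\times\CB[[t]]^\beta$. Let $\qf\subset Q$ be the product of the maximal ideal of a point $s_0\in\SB^1$ and of $\beta$ distinct maximal ideals with residue field $\CB$. Identify $\overline T$ with the $\qf$-adic completion of $Q$. The conductor of $T$ contains a power of $\qf\overline T$ and lies in the maximal ideal $\tf$ of $T$. Hence
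\begin{equation}\label{eq:conductor}
\qf^\nu\overline T\subset\tf^N\quad\text{for some }\nu\ge2.
\end{equation}
Choose local parameters $x_1,\dots,x_m\in\PC(X)$ at $a$, and $\gamma_i\in\qf$ with $\gamma_i\equiv\theta(x_i)\pmod{\qf^\nu\overline T}$. In $\PC(V)$ put
\[
\af=(\mf_a,\qf),\qquad J=\af^\nu,\qquad F^0_i=x_i-\gamma_i\quad(1\le i\le m).
\]
The only real zero of $J$ is $p=(a,s_0)$, and $F^0$ is a submersion at $p$. Lemma~\ref{le:approx}(i), applied to $U\times\SB^1$ and $W\times\SB^1$, gives a map $F^1$. Let $E\subset J$ be spanned by generators of $J$ and the products of $\rho^\nu$ with affine-linear functions on $\R^{n+2}$.

Choose a nonzero $\omega\in\qf^\nu$ whose degree in $\zeta$ exceeds that of $F_1^1$ and of all elements of $E$. Add a small nonzero multiple of $\omega$ to $F^1_1$. By Lemma~\ref{le:approx}, applied with $E+\R\omega$, its conclusion still holds for all $F\in F^1+E^m$ close to the new $F^1$. Moreover, the two extreme coefficients of the Laurent polynomial $F_1$ in $\zeta$ are now nonzero constants. Therefore $B=\PC(V)/(F)$ is finite over $\PC(X)$.

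We claim that the following conditions hold for all $F\in F^1+E^m$ outside a semialgebraic set of smaller dimension.
\begin{enumerate}[label=(\Alph*)]
\item The curve $F=0$ in $V^\CB$ is irreducible.
\item Its points over $a$ are exactly the complex zeros of $\af$.
\item For each $x\in X\setminus\{a\}$, the algebra $B/\mf_xB=Q/(F(x,\cdot))$ has dimension at most $1$ over $\R$.
\end{enumerate}
Condition (A) comes from Lemma~\ref{le:bertini}. For (B), the other points over $a$ form a complex curve, and vanishing at any one of them imposes $m>1$ independent conditions on $F$.

If (C) fails at $x$, then all $F_i(x,\cdot)$ lie in an ideal of $Q$ of codimension $2$. Such an ideal contains a nonconstant affine-linear function $\lambda(u,v)$. It equals $(\lambda)$, because $Q/(\lambda)$ has dimension $2$. The pairs $(x,(\lambda))$ form a semialgebraic family of dimension $m+2$. The space $E$ contains $\rho^\nu$, $\rho^\nu u$ and $\rho^\nu v$, whose values at $x$ span $Q/(\lambda)$. So each pair imposes $2m$ independent conditions on $F$. Since $2m>m+2$, the claim follows.

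Thus, for all $F$ in a nonempty open subset of $F^1+E^m$, conditions (A)--(C) hold and $D=\ZC(F)$ is a nonsingular circle in $U\times\SB^1$ that meets $W\times\SB^1$. Fix such an $F$. Let $I$ be the kernel of $\PC(X)\to B$, and put $C=\ZC(I)$. By finiteness, $C$ is the set of $x\in X$ with $B/\mf_xB\ne0$. By (B) and (C), the projection $\pr\colon D\to C$ is bijective. So $C$ is an algebraic circle in $U$ that meets $W$. By (A), $D$ is Zariski dense in the complex curve $F=0$, and therefore $I(C)=\sqrt I$.

Let $x\in C\setminus\{a\}$. By (C) and Nakayama's lemma, $\OC_{X,x}$ maps onto the localization of $B$ at $x$. This localization is the regular local ring $\OC_{D,\pr^{-1}(x)}$. Hence $C$ is nonsingular at $x$.

It remains to find the type at $a$. By (B) and finiteness, $B\otimes_{\PC(X)}\widehat\OC_{X,a}$ is the $\af$-adic completion of $B$, namely $\overline T[[x_1,\dots,x_m]]/(F)$. We have $F_i\equiv x_i-\gamma_i\pmod{\af^\nu}$. By the formal implicit function theorem this quotient is $\overline T$, and the image $\xi_i$ of $x_i$ satisfies $\xi_i\equiv\gamma_i\pmod{\qf^\nu\overline T}$. Now \eqref{eq:conductor} gives $\xi_i-\theta(x_i)\in\tf^N$.

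Since $N\ge2$, the $\xi_i$ generate $\tf$. So the induced map $\theta'\colon\widehat\OC_{X,a}\to\overline T$ has image exactly $T$, and $\theta'\equiv\theta\pmod{\tf^N}$. By flatness of completion, $\ker\theta'=I\widehat\OC_{X,a}$. As $T$ is reduced, $I$ is radical at $a$, and so $\widehat\OC_{C,a}\cong T$. Finally, $\theta(\ker\theta')\subset\tf^N=\theta(\mf_a^N)$, which gives $I(C)\subset\ker\theta+\mf_a^N$. This proves (i).

For (ii), the function $f\circ\pr$ is regular on $\ZC(F)$ for every $F$ in our open set. Apply Lemma~\ref{le:rational} at a point of $D\setminus\{p\}$, with $\chi=\rho^\nu$ and $z$ the inclusion in $\R^{n+2}$. It shows that $f\circ\pr$ is regular on a nonempty open subset of $U\times\SB^1$. Restriction to a slice $U\times\{s\}$ completes the proof.
\end{proof}

\subsection{Passing to singular points}

\begin{proof}[Proof of Proposition~\ref{pr:3}]
We prove (i) and (ii) together. In case (i) put $X_0=\Sing X\cup\{a\}$. Let $r=m-d$.

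\smallskip\noindent\emph{Step 1: a hypersurface model.}
Choose general affine-linear functions $y_1,\dots,y_{m+1}$ vanishing at $a$, and let $B=\R[y_1,\dots,y_{m+1}]\subset\PC(X)$. By Noether normalization and the primitive element theorem, $\PC(X)$ is finite over $B$ and has the same field of fractions. Also, $a$ is the only common zero of the $y_i$ in $X$. The ring $B\otimes\CB$ is the coordinate ring of an irreducible hypersurface $Y\subset\CB^{m+1}$, so it is Cohen--Macaulay.

Choose $c\in B\setminus\{0\}$ with $c\,\PC(X)\subset B$. By the Artin--Rees lemma in the domain $\OC_{X,a}$, there is an integer $N'\ge1$ such that
\begin{equation}\label{eq:AR}
cu\in\mf_a^{N'}\ \Longrightarrow\ u\in\mf_a^N\qquad(u\in\PC(X)).
\end{equation}
Put $\nf=(y_1,\dots,y_{m+1})B$ and $\rho=\sum y_i^2$. Choose a nonzero $\eta\in c\rho B$ that vanishes on $X_0$. The map $y=(y_1,\dots,y_{m+1})$ is an embedding on $X\setminus\ZC(\eta)$.

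\smallskip\noindent\emph{Step 2: a sphere in a resolution.}
By \cite{Hi}, there are a compact nonsingular algebraic set $M\subset\R^s$ of dimension $m$ and a regular map $\pi\colon M\to X$, biregular over $X\setminus\ZC(\eta)$, such that $\eta\circ\pi$ is locally a monomial times an analytic unit. Put $\Gamma=\ZC(\eta\circ\pi)$. We choose a point $b\in M$ and a closed coordinate ball $\Delta$ around it.

In case (i), choose them so that $\pi(\Delta)\subset W\setminus\ZC(\eta)$. In case (ii), $\pi^{-1}(a)$ is nonempty, since the compact set $\pi(M)$ contains the closure of $\Reg X$. As $\rho$ divides $\eta$, the set $\pi^{-1}(a)=\ZC(\rho\circ\pi)$ is locally a union of some of the coordinate hyperplanes forming $\Gamma$. So we can arrange that $\Delta\cap\Gamma=\Delta\cap\pi^{-1}(a)$ is a smooth hypersurface through $b$.

Take orthonormal vectors $v_1,\dots,v_r\in T_bM$, with $v_1$ normal to $\Gamma$ in case (ii). Define $\Phi\colon M\to\R^r$ by
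\[
\Phi_1(w)=\|w-b\|^2-2\varepsilon\langle w-b,v_1\rangle,\qquad\Phi_i(w)=\langle w-b,v_i\rangle\quad(2\le i\le r).
\]
For small $\varepsilon>0$, the set $\{\Phi_1\le0\}$ lies in the interior of $\Delta$, the set $\ZC(\Phi)$ is a $d$-sphere, and $\Phi$ is a submersion along it. Indeed, after a dilation by $1/\varepsilon$ centered at $b$, these equations converge to those of a round sphere in $T_bM$. In case (ii) we have $\langle w-b,v_1\rangle=O(\|w-b\|^2)$ on $\Gamma$, so $\ZC(\Phi)\cap\Gamma=\{b\}$ for small $\varepsilon$. In case (i) this intersection is empty. Fix such an $\varepsilon$.

\smallskip\noindent\emph{Step 3: equations on $X$.}
On $X\setminus\ZC(\eta)$ write $\Phi\circ\pi^{-1}=\varphi/\psi$ with $\varphi\in\PC(X)^r$ and $\psi\in\PC(X)$, where $\psi$ has no zero on this set. After multiplying both by $c$, we may assume that $\varphi\in B^r$ and $\psi\in B$. Put
\[
H=\eta^{2N'}\psi^2,\qquad F^0=\eta^{2N'}\psi\varphi.
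\]
Then $F^0=0$ on $\ZC(\eta)$. Off $\ZC(\eta)$ we have $H>0$ and $F^0=H\cdot(\Phi\circ\pi^{-1})$.

On $\Delta$, the functions $H\circ\pi$ and $\rho\circ\pi$ have the same zero set $\Delta\cap\Gamma$. By the \L{}ojasiewicz inequality, $H\circ\pi$ is bounded below there by a positive multiple of a power of $\rho\circ\pi$. Hence, for a large integer $K\ge N'$ and every $G\in\nf^{2K}$, the quotient $(G/H)\circ\pi$ extends to a $\C^1$ function on $\Delta$ that vanishes on $\Delta\cap\Gamma$.

Let $E$ be spanned by the monomials in $y$ of degrees $2K$ and $2K+1$. Consider the maps
\[
F=F^0+(\delta\rho^K,0,\dots,0)+G,\qquad G\in E^r,
\]
where $\delta>0$ is small and fixed, and $G$ is so small that $|G_1|<\delta\rho^K$ on $X\setminus\{a\}$. Their components lie in $\nf^{N'}$.

If $x\ne a$ is a zero of $F$ in $X$, then $F_1^0(x)<0$. So $x\notin\ZC(\eta)$ and $\pi^{-1}(x)\in\Delta$. On $\Delta$ we have
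\[
F\circ\pi=(H\circ\pi)(\Phi+\Psi),
\]
where $\Psi$ vanishes on $\Delta\cap\Gamma$ and is $\C^1$ small if $\delta$ and $G$ are small. The zero set $\Sigma'$ of $\Phi+\Psi$ in $\Delta$ is therefore homeomorphic to $\SB^d$, the map $\Phi+\Psi$ is a submersion along it, and $\Sigma'\cap\Gamma=\ZC(\Phi)\cap\Gamma$.

It follows that $S=\ZC(F)\subset X$ equals $\pi(\Sigma')\cup\{a\}$, that $S\cap X_0=\{a\}$, and that $F$ is a submersion along $\Sigma=S\setminus\{a\}$. In case (i), $\Sigma$ is a $d$-sphere in $W$. In case (ii), $\pi$ maps $\Sigma'$ homeomorphically onto $S$. In both cases $\Sigma$ is a connected Nash manifold of dimension $d$.

\smallskip\noindent\emph{Step 4: the ideal of $S$.}
Apply Lemma~\ref{le:bertini} on $Y$ with $\chi=\rho^K$. For all $G$ in a nonempty open set of the small parameters above, the subscheme $F=0$ of $Y$ is irreducible of dimension $d$ and generically reduced. It is a complete intersection in a Cohen--Macaulay scheme, so it has no embedded components and is reduced. The $d$-dimensional set $y(\Sigma)$ is Zariski dense in it. Hence every element of $B$ that vanishes on $\Sigma$ belongs to $(F)B\subset\nf^{N'}$.

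If $u\in I(\Sigma)$, this applies to $cu\in B$, and \eqref{eq:AR} gives $u\in\mf_a^N$. In particular, $u(a)=0$, so $I(\Sigma)=I(S)$. This ideal is prime, since $\Sigma$ is a connected Nash manifold. This proves (i) and (ii).

Finally, (iii) follows from Lemma~\ref{le:rational}, applied to the open family of maps $F$ obtained in case (i), with $\Omega=W\setminus\{a\}$, $z=y$ and $\chi=\rho^K$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:3}

The results of Section~\ref{sec:2} also apply when the irreducible set $X$ is not compact. Indeed, stereographic projection identifies $X$ biregularly with $\overline X\setminus\{\infty\}$, where $\overline X$ is a compact irreducible algebraic set. Algebraic subsets of $\overline X$ that miss $\infty$ are algebraic subsets of $X$. The test sets that we construct in $\overline X$ do miss $\infty$, provided that we include $\infty$ in $X_0$ in Proposition~\ref{pr:3}(ii). We use this without further comment.

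The following observation is common to the proofs below.

\begin{lemma}\label{le:glue}
Let $X$ be irreducible, $A\subset X$, and $f\colon A\to\R$. Suppose that $f$ is regular on a nonempty open subset $W$ of $\Reg X$ contained in $A$, and let $R$ be the rational function on $X$ that $f|_W$ defines. Let $S\subset A$ be an algebraic set such that $f|_S$ is regular and $S\cap W$ is Zariski dense in $S$. If $a\in S$ and $R=g/h$ with $g,h\in\PC(X)$, then
\[
g\in h\,\OC_{X,a}+I(S)\,\OC_{X,a}\qquad\text{and}\qquad h(a)f(a)=g(a).
\]
In particular, if $R\in\OC_{X,a}$, then $f(a)=R(a)$.
\end{lemma}

\begin{proof}
The regular function $hf-g$ on $S$ vanishes on $S\cap W$, hence on $S$.
\end{proof}

To prove that $f$ is regular on $A$, it thus suffices to show that $R\in\OC_{X,a}$ for each $a\in A$, and that each $a\in A$ lies on a set $S$ as in the lemma.

\subsection{Restrictions to circles}

\begin{proof}[Proof of Theorems~\ref{th:4} and~\ref{th:1}]
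Theorem~\ref{th:1} is the case $U=X$ of Theorem~\ref{th:4}, since a connected nonsingular algebraic set is irreducible. In Theorem~\ref{th:4}, (a)$\Rightarrow$(b) is clear.

Assume (c), and let $f\colon U\to\R$ be regular on each member of $\mathcal F_\TC(U)$. By Proposition~\ref{pr:2}(ii), $f$ is regular on a nonempty open set $W\subset U$. Let $R$ be the corresponding rational function. By Proposition~\ref{pr:2}(i), each $a\in U$ lies on a $\TC$-circle in $U$ that meets $W$.

Write $R=g/h$ with $g,h\in\PC(X)$ relatively prime in the factorial ring $\OC_{X,a}$, and suppose that $h(a)=0$. The ideal $(g,h)$ is then the unit ideal or has height $2$, and the same holds in $\widehat\OC_{X,a}$. Choose $T\in\TC$ whose multiplicity $e$ is large enough for Proposition~\ref{pr:1}, and let $\theta$ be the surjection which that proposition provides. Proposition~\ref{pr:2}(i), with $N=e$, and Lemma~\ref{le:glue} give
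\[
g\in h\,\widehat\OC_{X,a}+\ker\theta+\mf_a^e,
\]
a contradiction. So $R\in\OC_{X,a}$ for all $a\in U$, and $f$ is regular. This proves (c)$\Rightarrow$(a).

It remains to prove the last assertion, which implies (b)$\Rightarrow$(c). By Bertrand's postulate, there are primes $p_1<\dots<p_m$ with $p_1p_2>p_me$. Let $x_1,\dots,x_m\in\PC(X)$ be local parameters at $a$, let $\rho(x)=\|x-a\|^2$, and put
\[
h=x_1^{2p_1}+\dots+x_m^{2p_m}+\rho^{\,p_m+1}.
\]
Then $\ZC(h)=\{a\}$. For $L>2p_me$, define $f=x_1^L/h$ off $a$, and $f(a)=0$. Since $h\ge\rho^{\,p_m+1}$, the function $f$ is of class $\C^k$ on $U$ if $L$ is large. It is not regular. Otherwise the nonunit $h$ would divide $x_1^L$ in $\OC_{X,a}$, and would therefore vanish on the hypersurface $x_1=0$ near $a$.

Let $C$ be an algebraic curve of multiplicity at most $e$ at $a$. We may assume that $\OC_{C,a}$ has dimension $1$. Let $\gamma$ be the normalization of a branch of $C^\CB$ at $a$. Put $w_i=\ord(x_i\circ\gamma)$ and $w(\gamma)=\min_iw_i$. The sum of the $w(\gamma)$ over all branches is at most $e$.

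The minimum of the numbers $p_iw_i$ is at most $p_mw(\gamma)<p_1p_2$. It is attained only once, for otherwise it would be divisible by two of the primes. Also, $\ord(\rho^{\,p_m+1}\circ\gamma)>2p_mw(\gamma)$. Hence $\ord(h\circ\gamma)\le2p_mw(\gamma)$. Summing over the branches gives
\[
\ell(\OC_{C,a}/(h))\le2p_me.
\]
Consequently, $x_1^L=hu$ in $\OC_{C,a}$ for some $u\in\mf_a$. So $f|_C$ is regular at $a$, and hence everywhere.
\end{proof}

\subsection{Restrictions to subsets of singular algebraic sets}

\begin{proof}[Proof of Theorem~\ref{th:5}]
Let $f\colon A\to\R$ be regular on each member of $\mathcal A_d(U,A)$. By Proposition~\ref{pr:3}(iii), applied to any point of $U$, the function $f$ is regular on a nonempty open set $W\subset U$. Let $R=g/h$ be the corresponding rational function, and let $a\in A$.

For each $N$, Proposition~\ref{pr:3}(i) gives $S\in\mathcal A_d(U,A)$ through $a$ such that $S\cap W$ is Zariski dense in $S$ and $I(S)\subset\mf_a^N$. By Lemma~\ref{le:glue}, $g\in h\,\OC_{X,a}+\mf_a^N$ for all $N$. Krull's intersection theorem gives $g\in h\,\OC_{X,a}$. So $R\in\OC_{X,a}$ and $f(a)=R(a)$.
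\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
The implication (a)$\Rightarrow$(b) is clear, and the last assertion is Theorem~\ref{th:5} with $d=1$ and $A=X$. Assume (b). Then $f$ is regular on each irreducible component of $X$: by Theorem~\ref{th:5} if the component has dimension at least $2$, and trivially otherwise.

Fix $a\in X$, and let $X_1,\dots,X_s$ be the components through $a$. The ring $\OC=\OC_{X,a}$ embeds in the finite $\OC$-module $\OC'=\prod_i\OC_{X_i,a}$, and the restrictions $f|_{X_i}$ define an element $f'\in\OC'$.

Given $N$, choose algebraic sets $C_i\subset X_i$ through $a$, of dimension at most $1$, whose ideals in $\OC_{X_i,a}$ lie in $\mf_a^N\OC_{X_i,a}$. For this take $C_i=X_i$ if $\dim X_i\le1$, and use Proposition~\ref{pr:3}(i) otherwise. By (b), $f$ is regular on $\bigcup C_i$, so $f'\in\OC+\mf_a^N\OC'$. This holds for all $N$, and Krull's theorem for the module $\OC'/\OC$ gives $f'\in\OC$. Thus $f$ is regular on a Zariski neighborhood of $a$.
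\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:6}]
The implication (a)$\Rightarrow$(b) is clear.

To prove (b)$\Rightarrow$(c), note that for each sphere $S$ in (b), the set $S\cap\Reg X$ is connected and dense in $S$. If some point $a$ is not in the closure of $\Reg X$, no such sphere contains it. The characteristic function of $\{a\}$ then contradicts (b). Suppose next that $\Reg X$ is disconnected, and choose $P\in\PC(X)$ with $\ZC(P)=\Sing X$. Let $f=P$ on one connected component of $\Reg X$, and $f=0$ elsewhere. On each sphere in (b), $f$ equals $P$ or $0$. But $f$ is not regular, since it is nonzero and vanishes on a Zariski dense set.

Now assume (c), and let $f\colon X\to\R$ be regular on each member of $\mathcal E_d\cup\mathcal B_d(X)$. We first show that $f$ is regular on $U=\Reg X$. For $d=1$ this is Theorem~\ref{th:4}, so let $d\ge2$.

Let $a\in U$, let $x_1,\dots,x_m\in\PC(X)$ be local parameters at $a$, let $N\ge2$, and let $W\subset U$ be open and nonempty. Apply Lemma~\ref{le:approx}(i) with $F^0=(x_{d+1},\dots,x_m)$ and $J=\mf_a^N$. Let $E$ consist of the products of $\chi=\|x-a\|^{2N}$ with affine-linear functions. We obtain an open family of spheres $S=\ZC(F)\in\mathcal N_d(U)$ that pass through $a$, meet $W$, and satisfy
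\begin{equation}\label{eq:sphere}
I(S)\,\OC_{X,a}=(F)\subset(x_3,\dots,x_m)+\mf_a^N.
\end{equation}
By Lemma~\ref{le:rational}, $f$ is regular on a nonempty open subset of $U$. Take this subset as $W$ from now on, and let $R$ be the corresponding rational function.

For any $a\in U$, write $R=g/h$ with $g,h$ relatively prime in $\OC_{X,a}$, and suppose that $h(a)=0$. Choose the local parameters so that $(g,h,x_3,\dots,x_m)$ contains a power of $\mf_a$. The proper ideal $(h,x_3,\dots,x_m)$ has height less than $m$, so it does not contain $g$. By Krull's theorem, $g\notin(h,x_3,\dots,x_m)+\mf_a^N$ for some $N\ge2$. This contradicts \eqref{eq:sphere} and Lemma~\ref{le:glue}. Hence $f$ is regular on $U$.

Finally, for any $d$, let $R=g/h$ be the rational function defined by $f|_U$, and let $a\in\Sing X$. Since $U$ is dense, Proposition~\ref{pr:3}(ii) gives, for each $N$, a sphere $S\in\mathcal B_d(X)$ through $a$ with $I(S)\subset\mf_a^N$. Lemma~\ref{le:glue}, with $W=U$, and Krull's theorem show that $R\in\OC_{X,a}$ and $f(a)=R(a)$. So $f$ is regular on $X$.
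\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar} M.~Artin, On the solutions of analytic equations, \emph{Invent. Math.} 5 (1968), 277--291.

\bibitem{BBK1} M.~Bilski, J.~Bochnak and W.~Kucharz, Hartogs-type theorems in real algebraic geometry,~I, \emph{J. Reine Angew. Math.} 790 (2022), 197--221; arXiv:2203.00506.

\bibitem{BBK2} M.~Bilski, J.~Bochnak and W.~Kucharz, Hartogs-type theorems in real algebraic geometry,~II, sequel to \cite{BBK1}; main theorem stated in \cite[Remark~1.9]{BBK1}.

\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F.~Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BKK} J.~Bochnak, J.~Koll\'ar and W.~Kucharz, Checking real analyticity on surfaces, \emph{J. Math. Pures Appl.} 133 (2020), 167--171.

\bibitem{Gr} M.~Green, Restrictions of linear series to hyperplanes, and some results of Macaulay and Gotzmann, in: \emph{Algebraic Curves and Projective Geometry}, Lecture Notes in Math. 1389, Springer, 1989, 76--86.

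\bibitem{Hi} H.~Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero, \emph{Ann. of Math.} 79 (1964), 109--326.

\bibitem{Ko} J.~Koll\'ar, Real analytic functions and monomial curves, \emph{Bull. Pol. Acad. Sci. Math.} 71 (2023), 53--63.

\bibitem{KKK} J.~Koll\'ar, W.~Kucharz and K.~Kurdyka, Curve-rational functions, \emph{Math. Ann.} 370 (2018), 39--69; numbering as in arXiv:1509.05905.

\bibitem{KK} W.~Kucharz and K.~Kurdyka, Analytic functions and Nash functions along curves, preprint, 2022.

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.

\bibitem{Sa} P.~Samuel, Alg\'ebricit\'e de certains points singuliers alg\'ebro\"{\i}des, \emph{J. Math. Pures Appl.} 35 (1956), 1--6.

\end{thebibliography}

\end{document}
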